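\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\setm}{\setminus}
\newcommand{\cat}{{}^{\frown}}

\title{Short constructions of tall Lindel\"of scattered P-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of two theorems of Mart\'{\i}nez and Soukup on locally
Lindel\"of scattered Hausdorff P-spaces of width $\om_1$:

(1) In ZFC, such spaces exist in all non-zero heights below $\om_3$.

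(2) Consistently, they exist in all non-zero heights below $\om_4$.

A space of height $\om_2$ is defined explicitly from an almost disjoint family,
so no level-by-level recursion is needed. The stepping up is done by a
resolution, under weaker hypotheses than before. The conditions of the forcing
for (2) are just countable partial orders. All the proofs work with any regular
cardinal in place of $\om_1$.
\end{abstract}

\maketitle

\section{Introduction}

How tall can a scattered space be if all of its Cantor-Bendixson levels are
narrow? For locally compact Hausdorff spaces with countable levels, Juh\'asz
and Weiss \cite{JW} reached every height below $\om_2$ in ZFC. Baumgartner and
Shelah \cite{BS} forced the height $\om_2$, and Mart\'{\i}nez \cite{Ma}
obtained consistently every height below $\om_3$. In \cite{MS1},
Mart\'{\i}nez and Soukup proved the corresponding results for \emph{LLSP
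spaces}, that is, locally Lindel\"of scattered Hausdorff spaces in which
countable intersections of open sets are open. The purpose of this paper is to
simplify their proofs.

We write $X^{\be}$ for the $\be$-th Cantor-Bendixson derivative of a scattered
space $X$, and $I_\be(X)=X^\be\setm X^{\be+1}$ for its $\be$-th \emph{level}.
If $x\in I_\be(X)$, we put $\rho(x)=\be$. The \emph{height} of $X$ is the first
$\be$ with $X^\be=\emptyset$, and its \emph{width} is the supremum of the sizes
of its levels. A \emph{cone on} $x$ is a neighbourhood of $x$ whose other
points all have level below $\rho(x)$.

Throughout, $\ka$ is an infinite regular cardinal, and \emph{small} means of
size less than $\ka$. A space is a \emph{$P_\ka$-space} if small intersections
of open sets are open, and it is \emph{$\ka$-compact} if every open cover has a
small subcover. We call a space \emph{thin} if it is a scattered Hausdorff
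$P_\ka$-space of width at most $\ka$ with a base of $\ka$-compact clopen sets.
So for $\ka=\om_1$, a thin space is an LLSP space of width at most $\om_1$.
Levels will always be computed by the following standard criterion.

\begin{proposition}\label{pr:levels}
Let $h$ be an ordinal-valued function on a space $X$. Then $X$ is scattered
with $\rho=h$ if and only if every $x\in X$ satisfies the following:
\begin{enumerate}[\rm (L1)]
\item on some neighbourhood of $x$, all points $y\ne x$ have $h(y)<h(x)$;
\item on every neighbourhood of $x$, $h$ takes all values below $h(x)$.
\end{enumerate}
\end{proposition}

\begin{proof}
In the subspace $\{x:h(x)\ge\be\}$, the points with $h(x)=\be$ are isolated by
(L1), and the others are not, by (L2). So this subspace is $X^\be$, by
induction on $\be$. Conversely, $\rho$ satisfies (L1) by definition, and (L2)
because $I_\be(X)$ is dense in $X^\be$.
\end{proof}

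We will prove the following result, which is Corollary 3.4 together with
Theorem 4.1 of \cite{MS1}.

\begin{theorem}[Mart\'{\i}nez and Soukup]\label{tm:main}
\leavevmode
\begin{enumerate}[\rm (1)]
\item Whenever $0<\al<\om_3$, some LLSP space has width $\om_1$ and height
$\al$.
\item If $V=L$, then a cardinal-preserving forcing makes the same statement
true whenever $0<\al<\om_4$.
\end{enumerate}
\end{theorem}

It is the case $\ka=\om_1$ of Corollary \ref{co:zfc} and Theorem
\ref{tm:force} below. These also prove the versions for larger $\ka$ that are
stated at the end of \cite{MS1}.

In \cite{MS1}, the space of height $\om_2$ is built one level at a time. The
obstacle is that the part already built may become Lindel\"of at a limit stage.
To prevent this, the recursion carries six hypotheses, takes diagonal
intersections of clubs, and divides into three cases. In Section 2 we avoid the
recursion. We take one copy of the set of levels for each finite sequence $t$,
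and let the point of level $\be$ in the copy $t$ be a limit of lower points in
the copies $t\cat\nu$, for $\nu$ in a set $A_\be$. It suffices that the sets
$A_\be$ be almost disjoint.

Almost disjoint families were used to amalgamate scattered spaces by Juh\'asz,
Shelah, Soukup and Szentmikl\'ossy \cite[Section 2]{JSSS}. The closest
construction to ours is in \cite[Section 4]{MS2}, where such a family attaches
new points to disjoint copies of the space of height $\om_2$ from \cite{MS1}.
Our observation is that these copies may be copies of the very space being
defined, so that no tall space is needed as input.

In Section 3 we follow \cite{MS1} in inserting shorter spaces between
consecutive levels of a given one. We carry out the insertion as a resolution
in the sense of Fedorchuk (see \cite{Wa}), which shortens the verifications and
removes the hypothesis of ``goodness''. The forcing of Section 4 is, like that
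of \cite{MS1}, a version of the one in \cite{BS}. By using the underlying set
of Section 2 we can omit the clauses that \cite{MS1} needs for
``admissibility'', and we also dispense with the auxiliary function on pairs.
We prove the chain condition in full.

Apart from textbook facts \cite{Ku}, the only result quoted in the proof of
Theorem \ref{tm:main} is the existence of a function with property $\Delta$.
It is needed only for part (2), where \cite{MS1} quotes it as well.

\section{An explicit space of width $\ka$ and height $\ka^+$}

We say that a thin space $T$ is \emph{splitting} if, for every $\be$, each
$t\in I_{\be+1}(T)$ has a $\ka$-compact clopen cone $V$ such that
$V\setm\{t\}$ is the union of $\ka$ pairwise disjoint open sets, each of which
meets $I_\be(T)$. The goal of this section is the following.

\begin{theorem}\label{tm:base}
There is a splitting thin space of height $\ka^+$.
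\end{theorem}

For an ordinal $\theta$, let $S_\theta=\theta\times\ka^{<\om}$. If
$x=(\be,t)\in S_\theta$, we put $h(x)=\be$ and call $t$ the \emph{word} of $x$.
We write $(\al,s)\lhd(\be,t)$ if $\al<\be$ and $s$ properly extends $t$. Given
a partial order $\preceq$ on $S_\theta$, a point $x=(\be,t)$, an ordinal
$\nu<\ka$ and a set $E\subseteq S_\theta$, we put
\begin{gather*}
U(x)=\{z:z\preceq x\},\qquad U[E]=\bigcup\{U(z):z\in E\},\\
U_\nu(x)=\{(\al,s)\in U(x):t\cat\nu\subseteq s\}.
\end{gather*}

\begin{definition}
A partial order $\preceq$ on $S_\theta$ is a \emph{word order} if the following
conditions hold:
\begin{enumerate}[(O1)]
\item If $x\prec y$, then $x\lhd y$.
\item For all $x,y$ there is a small set $E$ with $U(x)\cap U(y)=U[E]$.
\item If $\al<h(x)$, then for $\ka$ many $\nu$ the set $U_\nu(x)$ contains a
point $z$ with $h(z)=\al$.
\end{enumerate}
\end{definition}

The passage from an order to a space is the usual one; compare \cite{BS},
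\cite[Section 4]{MS1} and \cite[Section 2]{MS2}.

\begin{lemma}\label{lm:space}
If there is a word order on $S_\theta$, then there is a splitting thin space of
height $\theta$.
\end{lemma}

\begin{proof}
Call $G\subseteq S_\theta$ open if for each $x\in G$ there is a small set
$E\subseteq U(x)\setm\{x\}$ with $U(x)\setm U[E]\subseteq G$. As $\ka$ is
regular, this is a $P_\ka$ topology. Every downward closed set is open. Each
$U(y)$ is also closed: if $x\notin U(y)$ and $E$ is given by (O2), then
$E\subseteq U(x)\setm\{x\}$ and $U(x)\setm U[E]$ misses $U(y)$. Hence the sets
$U(x)\setm U[E]$ form a clopen base, and the sets $U(y)$ separate points, so
the space is Hausdorff.

Each $U(x)$ is $\ka$-compact, by induction on $h(x)$. Indeed, one member of a
given open cover contains some $U(x)\setm U[E]$, and $U[E]$ is a small union of
$\ka$-compact sets.

By (O1), $U(x)$ witnesses (L1) for $h$, and the sets $U_\nu(x)$ are downward
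closed and partition $U(x)\setm\{x\}$. Each $U(z)$ with $z\prec x$ lies inside
one of them. So a neighbourhood of $x$ contains all but a small number of the
$U_\nu(x)$, and (O3) gives (L2). Thus the $\be$-th level is
$\{\be\}\times\ka^{<\om}$, which has size $\ka$.

Finally, if $h(x)=\be+1$, then $\ka$ many of the open sets $U_\nu(x)$ meet the
$\be$-th level. Adding the remaining ones to one of these, we see that the
space is splitting.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:base}]
Fix sets $A_\be\subseteq\ka$ of size $\ka$, for $0<\be<\ka^+$, whose pairwise
intersections are small \cite[Chapter II, \S1]{Ku}. Choose
$f_\be:A_\be\to\be$ taking every value $\ka$ times, and put $A_0=\emptyset$.
Let $\preceq$ be the reflexive and transitive relation on $S_{\ka^+}$ generated
by
\[
\big(f_\be(\nu),\,t\cat\nu\big)\prec(\be,t)\qquad
(\be<\ka^+,\ t\in\ka^{<\om},\ \nu\in A_\be).
\]
It satisfies (O1), so it is a partial order, and (O3) holds by the choice of
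$f_\be$. For $x=(\be,t)$ we have
\begin{equation}\label{eq:branch}
U_\nu(x)=U\big(f_\be(\nu),t\cat\nu\big)\ \text{ if }\nu\in A_\be,\qquad
U_\nu(x)=\emptyset\ \text{ otherwise.}
\end{equation}

We prove (O2) for $x=(\be,t)$ and $y=(\ga,s)$ by lexicographic induction on
$(\be,\ga)$. We may assume that $x\neq y$, and that one of the words $s,t$
extends the other, since otherwise $U(x)\cap U(y)=\emptyset$. Then
\[
U(x)\cap U(y)=
\begin{cases}
U_\nu(x)\cap U(y)&\text{if }t\cat\nu\subseteq s,\\
U(x)\cap U_\nu(y)&\text{if }s\cat\nu\subseteq t,\\
\bigcup\{U_\nu(x)\cap U_\nu(y):\nu\in A_\be\cap A_\ga\}&\text{if }s=t.
\end{cases}
\]
By \eqref{eq:branch}, each intersection of two $U$-sets on the right is empty
or falls under the induction hypothesis. In the last line $\be\neq\ga$, so the
union is small. This proves (O2), and Lemma \ref{lm:space} applies.
\end{proof}

\section{Stepping up by a resolution}

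\begin{theorem}\label{tm:step}
Let $\la$ be an infinite cardinal. If there is a splitting thin space of height
$\la$, then there is a thin space of height $\al$ for each $\al<\la^+$.
\end{theorem}

The topological sum of $\ka$ copies of a thin space is thin, has the same
height, and has all its non-empty levels of size exactly $\ka$. Hence Theorems
\ref{tm:base} and \ref{tm:step} yield the following.

\begin{corollary}\label{co:zfc}
If $0<\al<\ka^{++}$, there is a thin space of width $\ka$ and height $\al$.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{tm:step}]
We use induction on $\al$, starting with the empty space.

\medskip
\noindent{\bf Claim 1.} \emph{If there is a thin space of height $\de$, then
there is a $\ka$-compact thin space of height $\de+1$.}

\smallskip
Take the sum of $\ka$ copies of the space, and add a point $\infty$ whose basic
neighbourhoods are the complements of the $\ka$-compact clopen subsets of the
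sum. These subsets are closed under small unions, so we obtain a $\ka$-compact
Hausdorff $P_\ka$-space with a clopen base. A $\ka$-compact subset of the sum
meets only a small number of copies, so every neighbourhood of $\infty$
contains a whole copy. Hence $\rho(\infty)=\de$, and the claim follows.

\medskip
This settles the successor step. Let $\al$ be a limit ordinal, and let
$\theta=\operatorname{cf}(\al)\le\la$. The first $\theta$ levels of the given
space form an open subspace $T$, which is thin and splitting. Fix a continuous
strictly increasing sequence $\langle\al_i:i<\theta\rangle$ cofinal in $\al$,
with $\al_0=0$. Put $J_{i+1}=(\al_i,\al_{i+1}]$, and put $J_i=\{\al_i\}$ if $i$
is not a successor. The $J_i$ partition $\al$ into consecutive intervals, and
$J_i$ has order type $\de_i+1$ for some $\de_i<\al$. By the induction
hypothesis and Claim 1, for $t\in I_i(T)$ we can pick a $\ka$-compact thin
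space $Y_t$ of height $\de_i+1$. If $i$ is not a successor, we take $Y_t$ to be
a single point.

\medskip
\noindent{\bf Claim 2.} \emph{For each $t\in T$ there is a locally constant map
$g_t:T\setm\{t\}\to I_0(Y_t)$ such that $g_t$ maps $W\cap I_j(T)$ onto
$I_0(Y_t)$ whenever $W$ is an open neighbourhood of $t$ and $j<\rho(t)$.}

\smallskip
If $\rho(t)$ is not a successor, this is just (L2). If $\rho(t)=i+1$, take a
cone $V$ and a partition of $V\setm\{t\}$ into $\ka$ open pieces as in the
definition of splitting. Let $g_t$ be constant on $T\setm V$ and on each piece,
and let it take each value in $I_0(Y_t)$ on $\ka$ many pieces. Since
$V\setm W$ is $\ka$-compact, it meets only a small number of pieces. So for
each value, $W$ contains a piece on which $g_t$ has that value. This piece is
open and meets $I_i(T)$, so by (L2) it meets $I_j(T)$ for all $j\le i$.

\medskip
Now we replace each point $t$ by $Y_t$. Let $X=\{(t,y):t\in T,\ y\in Y_t\}$ and
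$\pi(t,y)=t$. For open sets $W\subseteq T$ and $O\subseteq Y_t$ with $t\in W$,
put
\[
B_t(W,O)=(\{t\}\times O)\cup\pi^{-1}\big(W\cap g_t^{-1}(O)\big).
\]
Call $G\subseteq X$ open if for each $(t,y)\in G$ it contains some $B_t(W,O)$
with $y\in O$. This is a $P_\ka$ topology, because $T$ and the $Y_t$ are
$P_\ka$-spaces. The map $\pi$ is continuous, as $B_t(W,Y_t)=\pi^{-1}(W)$. Since
$W\cap g_t^{-1}(O)$ is open in $T$, each $B_t(W,O)$ is open. It is clopen if
$W$ and $O$ are, for then its complement is the open set
$B_t(W,Y_t\setm O)\cup\pi^{-1}(T\setm W)$. Points of different fibres are
separated by $\pi$, and points of the fibre over $t$ by the sets $B_t(T,O)$. So
$X$ is Hausdorff.

\medskip
\noindent{\bf Claim 3.} \emph{$X$ has a base of $\ka$-compact clopen sets.}

\smallskip
As $B_t(W,O)\subseteq\pi^{-1}(W)$, it is enough to show that $\pi^{-1}(C)$ is
$\ka$-compact whenever $C\subseteq T$ is. Let $\mathcal U$ be an open cover of
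$\pi^{-1}(C)$, and let $t\in C$. Since $Y_t$ is $\ka$-compact, there is a small
family of sets $B_t(W_\xi,O_\xi)$, each inside a member of $\mathcal U$, such
that the $O_\xi$ cover $Y_t$. This family covers $\pi^{-1}(W^t)$, where
$W^t=\bigcap_\xi W_\xi$ is an open neighbourhood of $t$. A small number of the
sets $W^t$ cover $C$, so $\mathcal U$ has a small subcover.

\medskip
\noindent{\bf Claim 4.} \emph{$X$ is scattered, and the level of $(t,y)$ is
$h(t,y)=\min J_{\rho(t)}+\rho(y)$.}

\smallskip
Note that $h$ maps the fibre over $t$ onto $J_{\rho(t)}$. If $W$ and $O$ are
open cones on $t$ and $y$, then $B_t(W,O)$ witnesses (L1). For (L2), consider
any $B_t(W,O)$ with $y\in O$. The values in $J_{\rho(t)}$ below $h(t,y)$ are
taken on $\{t\}\times O$, by (L2) in $Y_t$. Also, $O$ contains an isolated
point of $Y_t$. So by Claim 2, for each $j<\rho(t)$ the set $B_t(W,O)$ contains
the whole fibre over some point of $I_j(T)$, and there $h$ takes all values in
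$J_j$.

\medskip
By Claim 4, $X$ has height $\al$, and each of its levels is a union of at most
$\ka$ sets of size at most $\ka$. So $X$ is thin.
\end{proof}

\begin{remark}
For $\ka=\om_1$, Theorem \ref{tm:step} contains the stepping up theorem
\cite[Theorem 3.3]{MS1}. Indeed, LLSP spaces are zero-dimensional, so those of
width $\om_1$ are thin. In an admissible space, each $x\in I_{\be+1}$ has a
neighbourhood base consisting of the sets
$\{x\}\cup\bigcup_{\xi\le\nu<\om_1}U_\nu$ for $\xi<\om_1$, where the $U_\nu$
are disjoint Lindel\"of clopen cones on points of $I_\be$. The largest of these
sets is open and Lindel\"of, hence clopen, and it witnesses splitting. The
conclusion in \cite{MS1} also asks for a good space, that is, one in which each
level remains uncountable after countably many Lindel\"of clopen cones are
removed. Any sum of $\om_1$ copies of an LLSP space has this property.
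\end{remark}

\section{Heights below $\ka^{+++}$}

It remains to prove the consistency result. Its hypotheses hold in $L$ for
every regular $\ka$.

\begin{theorem}\label{tm:force}
Assume $\ka^{<\ka}=\ka$ and $\square_{\ka^+}$. Then there is a $\ka$-closed
$\ka^+$-c.c.\ partial order $\mathbb P$ such that, in $V^{\mathbb P}$, there is
a thin space of width $\ka$ and height $\al$ whenever $0<\al<\ka^{+++}$.
\end{theorem}

Here $\ka$-closed means that decreasing sequences of length less than $\ka$
have lower bounds. Such a $\mathbb P$ preserves cardinals and cofinalities.

We need a function with \emph{property $\Delta$}, a notion from \cite{BS}. The
following is known to hold under the hypotheses of Theorem \ref{tm:force}; see
\cite[Chapter 7, Lemma 7.4.9]{To}, and \cite{MS1} for the attribution to
Veli\v{c}kovi\'c. There is a function
$F:[\ka^{++}]^2\to[\ka^{++}]^{\le\ka}$ such that every family of $\ka^+$ small
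subsets of $\ka^{++}$ has two distinct members $b,c$ satisfying, for all
$\al\in b\setm c$, $\be\in c\setm b$ and $\tau\in b\cap c$:
\begin{enumerate}[($\Delta$1)]
\item if $\tau<\al$ and $\tau<\be$, then $\tau\in F\{\al,\be\}$;
\item if $\tau<\be$, then $F\{\al,\tau\}\subseteq F\{\al,\be\}$;
\item if $\tau<\al$, then $F\{\tau,\be\}\subseteq F\{\al,\be\}$.
\end{enumerate}
We put $F\{\al,\al\}=\emptyset$.

\begin{proof}[Proof of Theorem \ref{tm:force}]
By Lemma \ref{lm:space}, Theorem \ref{tm:step} and the observation following
that theorem, it suffices to force a word order on $S=S_{\ka^{++}}$. A
condition $p\in\mathbb P$ is a partial order $\preceq_p$ on a small set
$a_p\subseteq S$ such that:
\begin{enumerate}[(P1)]
\item if $x\prec_p y$, then $x\lhd y$;
\item if $x,y$ are incomparable and $z\preceq_p x,y$, then there is $v$ with
$z\preceq_p v\preceq_p x,y$ and $h(v)\in F\{h(x),h(y)\}$.
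\end{enumerate}
We put $q\le p$ if $a_p\subseteq a_q$, the order $\preceq_q$ restricts to
$\preceq_p$ on $a_p$, and
\begin{enumerate}
\item[(E)] if $x,y\in a_p$ and $z\preceq_q x,y$, then there is $v\in a_p$ with
$z\preceq_q v\preceq_q x,y$.
\end{enumerate}
This relation is transitive. The union of a decreasing sequence of length less
than $\ka$ is a lower bound for it, so $\mathbb P$ is $\ka$-closed.

\medskip
\noindent{\bf Claim 1.} \emph{$\mathbb P$ has the $\ka^+$-c.c.}

\smallskip
Suppose we are given $\ka^+$ distinct conditions, and write $L_p=h[a_p]$. By
the $\Delta$-system lemma, we may assume that $L_p\cap L_q$ is a fixed set $L$
for any two of them. The set
\[
L^*=L\cup\bigcup\{F\{\sigma,\tau\}:\sigma,\tau\in L\}
\]
has size at most $\ka$. As $\ka^{<\ka}=\ka$, we may assume further that all the
conditions meet $L^*\times\ka^{<\om}$ in the same set $R$ and order it in the
same way. Then, for any two of them, $a_p\cap a_q=R$, $h[R]\subseteq L$, and
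$h[a_p\setm R]\subseteq L_p\setm L$. In particular $L_p\ne L_q$, since
otherwise $a_p=R=a_q$ and $p=q$. So we can choose $p\neq q$ such that $b=L_p$
and $c=L_q$ satisfy ($\Delta$1)--($\Delta$3). From now on the roles of $p$ and
$q$ are symmetric.

We first observe that
\begin{equation}\label{eq:root}
\text{if $u,u'\in R$ and $z\preceq_q u,u'$, then
$z\preceq_q w\preceq_q u,u'$ for some $w\in R$.}
\end{equation}
If $u,u'$ are comparable, take the smaller one. Otherwise (P2) gives such a $w$
with $h(w)\in L^*$, and so $w\in R$.

Let $\preceq$ be the transitive closure of ${\preceq_p}\cup{\preceq_q}$. It
satisfies (P1), so it is a partial order on $a_p\cup a_q$. A chain can change
from one of the two orders to the other only at a point of $R$, and they agree
on $R$. Hence $\preceq$ restricts to $\preceq_p$ on $a_p$ and to $\preceq_q$ on
$a_q$, and any relation $z\preceq x$ with one end in $a_p$ and the other in
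$a_q$ passes through $R$: we have $z\preceq u\preceq x$ for some $u\in R$. We
show that $\preceq$ is a common extension of $p$ and $q$.

To check (E) over $p$, let $z\preceq x,y$ with $x,y\in a_p$. If $z\in a_p$,
take $v=z$. Otherwise there are $u,u'\in R$ with $z\preceq u\preceq x$ and
$z\preceq u'\preceq y$, and we take for $v$ the point $w$ of \eqref{eq:root}.
By symmetry, (E) holds over $q$.

To check (P2), let $z\preceq x,y$ with $x,y$ incomparable. If $x,y$ both lie in
$a_p$, or both in $a_q$, apply (E) and then (P2) in that condition. So let
$x\in a_p\setm R$ and $y\in a_q\setm R$. By symmetry, assume that $z\in a_p$.
Pick $u\in R$ with $z\preceq u\prec y$, and put $\al=h(x)$, $\be=h(y)$ and
$\tau=h(u)$. Then $\al\in b\setm c$, $\be\in c\setm b$, $\tau\in b\cap c$ and
$\tau<\be$. We cannot have $x\preceq u$, since $x\not\preceq y$. If $u\prec x$,
then $v=u$ works by ($\Delta$1). Otherwise $x$ and $u$ are incomparable, and
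(P2) in $p$ gives $v$ with $z\preceq v\preceq x,u$ and
$h(v)\in F\{\al,\tau\}$. This $v$ works by ($\Delta$2).

\medskip
\noindent{\bf Claim 2.} \emph{If $G\subseteq\mathbb P$ is generic, then
$\bigcup\{{\preceq_p}:p\in G\}$ is a word order on $S$.}

\smallskip
Any new point can be added to a condition as a point incomparable with all the
others. So the union is a partial order on the whole of $S$, and it satisfies
(O1). Given $x,y\in S$, take $p\in G$ with $x,y\in a_p$. By (E), the small set
$\{v\in a_p:v\preceq_p x,y\}$ witnesses (O2).

For (O3), let $p$ be any condition, $x=(\be,t)\in a_p$, $\al<\be$ and
$\nu<\ka$. Choose $z=(\al,s)\notin a_p$ with $t\cat\nu\subseteq s$. Add $z$ to
$p$ as a minimal point, lying below exactly those $y\in a_p$ with
$x\preceq_p y$. Then (P1) holds. Any two old points above $z$ are above $x$,
which gives (E), and also (P2) for pairs of old points. For pairs containing
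$z$, (P2) is vacuous because $z$ is minimal. Thus we have an extension of $p$
that puts $z$ into $U_\nu(x)$. By density, (O3) holds, indeed with every
$\nu<\ka$. This proves the claim and the theorem.
\end{proof}

\end{document}
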